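\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\e}{\varepsilon}

\title{Hopf Actions, Free Fields and Superpotentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finite-dimensional Hopf algebra $H$, over any field, acts faithfully on a division algebra. This answers a question recorded by Cuadra and Etingof, which was open even for semisimple $H$. More generally, we prove that any action of $H$ on a free ideal ring extends to its universal field of fractions. For the tensor algebra of an inner faithful module $V$, the resulting action on the free field is Hopf--Galois. By Morita reduction of the smash product, we show that the fixed field is again free, of rank $\dim H(\dim V-1)+1$, if $H$ is split semisimple or $V$ contains the regular module. Finally, we show that every $H$ fixes a twisted superpotential whose derivation-quotient algebra is a Koszul twisted Calabi-Yau domain, with a Galois action of $H$ on a division algebra of fractions.
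\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $H$ a Hopf algebra over $k$ of finite dimension $n$. An \emph{action} of $H$ on a $k$-algebra $R$ is a left $H$-module structure such that
\[
h(rs)=(h_1r)(h_2s),\qquad h1=\e(h)1 .
\]
A module or an action is \emph{inner faithful} if no nonzero Hopf ideal of $H$ acts as zero. Our concern is the case where $R=D$ is a division algebra. The invariants $D^H$ then form a division subalgebra, over which $D$ has right dimension at most $n$. We call the action \emph{Galois} if this dimension equals $n$. Equivalently, $D/D^H$ is an $H^*$-Galois extension. A Galois action is faithful, and in particular inner faithful.

Every finite group acts faithfully on a field, but fields do not suffice for Hopf algebras. Over an algebraically closed field of characteristic zero, a semisimple Hopf algebra acting inner faithfully on a field is a group algebra \cite{EW}. Actions on noncommutative division algebras have been constructed for several families. These include duals and twists of group algebras \cite{CE}, and small quantum groups and other pointed Hopf algebras \cite{EN}. The usual method is to act on an Ore domain and pass to its quotient ring, by a theorem of Skryabin and Van Oystaeyen \cite[Theorem 2.2]{SV}. The general existence problem is stated as open in the introduction of \cite{CE}:
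\begin{center}
\emph{Does every finite-dimensional Hopf algebra, or at least every semisimple one,\\ act inner faithfully on a division algebra?}
\end{center}

There is an obvious domain on which $H$ acts, the tensor algebra $TV$ of a module $V$. Its invariants were studied in \cite{FMP}. For $\dim V\geq 2$ it is not an Ore domain, but it embeds in the \emph{free field} on $V$, which is obtained by inverting all full matrices \cite{Cohn}. A group action extends to the free field because automorphisms preserve full matrices. No such formal reason applies to Hopf algebras, and for infinite-dimensional ones the extension can fail to exist (Example \ref{infinite}).

The main goal of this paper is to answer the question affirmatively, with no hypothesis on $H$ or $k$. We first prove that an action of $H$ on any free ideal ring extends to its universal field of fractions (Theorem \ref{extend}). We then show that the action on the free field of an inner faithful module $V$ is Galois (Theorem \ref{main}). Next we determine the fixed field. It is a free field on
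\begin{equation}\label{schreier}
n(\dim V-1)+1
\end{equation}
generators if $H$ is split semisimple, or if $V$ contains the regular module (Theorem \ref{free}). For finite groups in characteristic zero, formula \eqref{schreier} is due to Derksen and Vol\v ci\v c \cite{DeV}, following work on solvable groups in \cite{KPPV}.

Sections \ref{mckay} and \ref{potentials} draw on the treatment of the McKay correspondence by Bocklandt, Schedler and Wemyss \cite[\S\S 2--3]{BSW}. They regard the smash product of $TV$ with a group as a tensor algebra over the group algebra. They encode relations in a twisted superpotential, and use only constructions that commute with Morita equivalence. In \S\ref{ranks} we prove compatibility with twisting by $H^*$ for the closure operation that defines the free field. The argument resembles the descent of Harder--Narasimhan filtrations. In \S\ref{mckay} we use the tensor algebra over $H$, that is, the McKay quiver, to read off free generators of the fixed field. In \S\ref{potentials} we impose a superpotential relation. We find that every $H$ acts with trivial homological determinant on a Koszul twisted Calabi-Yau domain, and that this action extends to a Galois action on a division algebra of fractions. We end with examples (\S\ref{examples}).

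Apart from the case $\dim V=1$, our free fields are infinite-dimensional over their centers. We make no claim about the finer questions in \cite{CE}, which concern division algebras finite over their centers and quantum tori.

\section{Ranks and smash products}\label{ranks}

Throughout, $K=H^*$ and $\otimes=\otimes_k$. We write $S$ for the antipode of $H$ or $K$, which is bijective, and we omit summation signs in Sweedler notation. An action of $H$ on $R$ is the same as a coassociative and counital algebra map
\[
\rho\colon R\to R\otimes K,\qquad \rho(r)=r_0\otimes r_1=\sum_i (h_ir)\otimes h_i^*,
\]
where $\{h_i\}$ and $\{h_i^*\}$ are dual bases of $H$ and $K$. We use two standard facts: $H$ is a Frobenius algebra, and every subbialgebra of $K$ is a Hopf subalgebra. A general reference is \cite{Mo}.

\subsection{Free ideal rings}
A \emph{free ideal ring}, or \emph{fir}, is a ring whose left and right ideals are free of unique rank. Free algebras on arbitrary sets are firs. So are domains in which all left and right ideals are principal. The \emph{inner rank} of a matrix $M$ is the least $r$ such that $M=PQ$, where $P$ has $r$ columns. An $m\times m$ matrix is \emph{full} if its inner rank is $m$. A matrix is certainly full if it becomes invertible under a homomorphism to a division ring.

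We need the following results of Cohn \cite[\S\S 2.2, 2.5, 7.5]{Cohn} about a fir $R$.
\begin{itemize}
\item[(F1)] Every submodule of a free right $R$-module is free.
\item[(F2)] For each $r$, a free right $R$-module satisfies the ascending chain condition on submodules generated by $r$ elements.
\item[(F3)] The ring $D$ obtained from $R$ by universally inverting all full matrices is a division ring containing $R$. The rank over $D$ of any matrix over $R$ is its inner rank.
\end{itemize}
One calls $D$ the \emph{universal field of fractions} of $R$. It is generated by $R$ as a division ring. A homomorphism from $R$ that inverts all full matrices extends uniquely to $D$. In particular, two homomorphisms from $D$ that agree on $R$ are equal. For $R=TV$ we call $D$ the free field on $V$.

For the rest of this section, $R$ is a $k$-algebra which is a fir. Let $F$ be a finitely generated free right $R$-module and $N\subset F$ a submodule. Write $ND$ for the span of $N$ in $F\otimes_RD$. We define the \emph{rank} and the \emph{closure} of $N$ in $F$ by
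\[
\rk N=\dim_D ND,\qquad \overline N=F\cap ND .
\]
Closures commute with finite direct sums. An $R$-linear map $f\colon F\to F'$ sends $\overline N$ into $\overline{f(N)}$.

\begin{lemma}\label{closure}
Let $r=\rk N$.
\begin{enumerate}
\item If $N\subset N'\subset F$ and $N'$ is generated by $r$ elements, then $N'\subset\overline N$.
\item The module $\overline N$ is free of rank $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the space $N'D$ contains $ND$ and has dimension at most $r$, so the two are equal.

For (2), choose a finitely generated $N_0\subset N$ with $N_0D=ND$. Consider the $r$-generator submodules of $F$ that contain $N_0$. By (1) they all lie in $\overline N$. Take finitely many elements of $\overline N$ together with generators of $N_0$. They are the columns of a matrix of rank $r$ over $D$, so by (F3) they lie in one of these submodules. The family is therefore directed, with union $\overline N$. By (F2) it has a largest member, so $\overline N$ has $r$ generators. These span $ND$, and hence are independent.
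\end{proof}

\subsection{Twisting}
Now suppose that $H$ acts on $R$. If $N$ is a right $R$-module, we make $N\otimes K$ into a right $R$-module by
\[
(u\otimes a)r=ur_0\otimes ar_1 ,
\]
and call it the \emph{twist} of $N$. Twisting is an exact functor. The map $K\otimes R\to R\otimes K$ given by $a\otimes r\mapsto (1\otimes a)r$ is bijective, with inverse $r\otimes a\mapsto aS^{-1}(r_1)\otimes r_0$. In other words,
\begin{equation}\label{basis}
r\otimes a=\bigl(1\otimes aS^{-1}(r_1)\bigr)r_0 ,
\end{equation}
and $R\otimes K$ is free on any $k$-basis of $1\otimes K$. Thus the twist of a free module of rank $s$ is free of rank $ns$.

\subsection{Morita equivalence}
The twist $F\otimes K$ carries two further structures. The algebra $K$ acts by $u\otimes a\mapsto u\otimes ba$, and these maps are $R$-linear. It also coacts, by $u\otimes a\mapsto u\otimes a_1\otimes a_2$. The next lemma is a concrete form of the Morita equivalence between $R$ and the double smash product $(R\#H)\#K$ \cite{BM}.

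\begin{lemma}\label{morita}
An $R$-submodule $Z\subset F\otimes K$ that is stable under the action and the coaction of $K$ has the form $N'\otimes K$, for an $R$-submodule $N'\subset F$.
\end{lemma}
\begin{proof}
Fix $b\in K$ and $f\in K^*$. Write the linear map $c\mapsto f(c_2)\,bS^{-1}(c_1)$ on $K$ as $c\mapsto\sum_i f_i(c)b_i$. Then
\[
f(a)b=f(a_3)\,bS^{-1}(a_2)a_1=\sum_i b_ia_1f_i(a_2).
\]
So $Z$ is stable under $1\otimes\phi$ for every $\phi\in\End_k(K)$ of rank one, and hence for every $\phi\in\End_k(K)$. It follows that $Z=N'\otimes K$ for a subspace $N'$. This subspace is the image of $Z$ under the $R$-linear map $1\otimes\e\colon F\otimes K\to F$, so it is a submodule.
\end{proof}

The main point is that ranks are compatible with twisting.

\begin{proposition}\label{key}
For every submodule $N$ of a finitely generated free module $F$, the rank of $N\otimes K$ in $F\otimes K$ is $n\rk N$.
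\end{proposition}
\begin{proof}
Put $X=F\otimes K$, $Y=N\otimes K$, $r=\rk Y$ and $Z=\overline Y$. The module $Y$ lies in $\overline N\otimes K$, which is free of rank $n\rk N$. Hence $r\leq n\rk N$.

We check that $Z$ satisfies the hypotheses of Lemma \ref{morita}. The action of $K$ is $R$-linear and preserves $Y$, so it preserves $Z$.

For the coaction we twist a second time. The module $X\otimes K=F\otimes K\otimes K$ has the action
\[
(u\otimes a\otimes b)t=ut_0\otimes at_1\otimes bt_2\qquad (t\in R).
\]
Let $X\otimes K_{\mathrm{triv}}$ be the same vector space with $R$ acting on $X$ only. It is a direct sum of $n$ copies of $X$. Define
\[
\theta\colon X\otimes K\to X\otimes K_{\mathrm{triv}},\qquad
u\otimes a\otimes b\mapsto u\otimes a_1\otimes bS^{-1}(a_2).
\]
This map is bijective, with inverse $u\otimes a\otimes b\mapsto u\otimes a_1\otimes ba_2$. It is $R$-linear, because
\[
\theta(ut_0\otimes at_1\otimes bt_2)
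=ut_0\otimes a_1t_1\otimes bt_3S^{-1}(t_2)S^{-1}(a_2)
=ut_0\otimes a_1t_1\otimes bS^{-1}(a_2).
\]
Since $\theta$ only involves the last two tensor factors, it maps $Y\otimes K$ onto $Y\otimes K_{\mathrm{triv}}$. The latter has rank $nr$ and closure $Z\otimes K_{\mathrm{triv}}$.

By Lemma \ref{closure}(2), $Z$ is free of rank $r$, so its twist $Z\otimes K$ is free of rank $nr$. Thus $\theta(Z\otimes K)$ is generated by $nr$ elements and contains $Y\otimes K_{\mathrm{triv}}$. Lemma \ref{closure}(1) now gives
\[
\theta(Z\otimes K)\subset Z\otimes K_{\mathrm{triv}} .
\]
Evaluating on $Z\otimes 1$ and applying $S$ to the last factor, we see that $Z$ is stable under the coaction.

Therefore $Z=N'\otimes K$ with $N\subset N'\subset F$. By (F1), $N'$ is free, say of rank $s$, and so $Z$ is free of rank $ns$. We conclude that $r=ns\geq n\rk N$.
\end{proof}

\begin{theorem}\label{extend}
Any action of a finite-dimensional Hopf algebra on a fir extends uniquely to an action on its universal field of fractions.
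\end{theorem}
\begin{proof}
Let $M$ be a full $m\times m$ matrix over $R$, viewed as an endomorphism of $F=R^m$. Its image has rank $m$. By Proposition \ref{key}, the endomorphism $M\otimes1$ of $F\otimes K$ has an image of rank $mn$. Its matrix is therefore invertible over $D$.

By \eqref{basis}, this matrix is the image of $\rho(M)$ under the injective algebra map
\[
D\otimes K\to D\otimes\End_k(K),\qquad d\otimes c\mapsto d\otimes\bigl(a\mapsto aS^{-1}(c)\bigr).
\]
Hence $\rho(M)$ is not a zero divisor in the ring of $m\times m$ matrices over $D\otimes K$. This ring is finite-dimensional over $D$, so $\rho(M)$ is a unit in it.

It follows that $\rho$ extends uniquely to an algebra map $D\to D\otimes K$. Coassociativity and the counit axiom are equalities between algebra maps defined on $D$. They hold on $R$, and so they hold on $D$.
\end{proof}

\section{Galois actions on free fields}\label{galois}

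Let $H$ act on a division algebra $D$, and put $E=D^H$. In this section we do not twist: $D\otimes K$ is a right $D$-space by multiplication with $D\otimes 1$. The coordinates of $\rho(a)$ are then the elements $h_ia$. We start with a well-known version of Artin's lemma (compare \cite[\S 8.3]{Mo}).

\begin{lemma}\label{artin}
Elements $a_1,\dots,a_m\in D$ are right independent over $E$ if and only if $\rho(a_1),\dots,\rho(a_m)$ are right independent over $D$.
\end{lemma}
\begin{proof}
A relation over $E$ between the $a_j$ is also a relation between the $\rho(a_j)$. Conversely, suppose that $\sum_j(ha_j)b_j=0$ for all $h\in H$. Choose such a nontrivial relation with as few nonzero $b_j$ as possible, and scale it so that one of them is $1$. For $g,h\in H$ we have
\[
\sum_j(ha_j)(gb_j)=g_2\Bigl(\sum_j\bigl(S^{-1}(g_1)ha_j\bigr)b_j\Bigr)=0 .
\]
So the elements $gb_j-\e(g)b_j$ give a shorter relation, and must all vanish. Thus $b_j\in E$, and $h=1$ gives a relation between the $a_j$.
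\end{proof}

In other words, the canonical map
\begin{equation}\label{can}
D\otimes_ED\to D\otimes K,\qquad a\otimes b\mapsto\rho(a)(b\otimes1)
\end{equation}
is always injective. It is bijective, and the action is Galois, exactly when some $n\times n$ matrix $(h_ia_j)$ is invertible. In that case the $a_j$ form a basis of $D$ over $E$, and no nonzero element of $H$ acts as zero.

From now on, $V$ is a nonzero finite-dimensional inner faithful $H$-module. We write $T=TV$, and $D$ is the free field on $V$, with the action given by Theorem \ref{extend}.

\begin{lemma}\label{words}
There are $t_1,\dots,t_n\in T$ such that the matrix $(h_it_j)$ is full.
\end{lemma}
\begin{proof}
The matrix coefficients of the modules $V^{\otimes a}$, for $a\geq0$, span a subbialgebra of $K$. Its annihilator in $H$ is a Hopf ideal that kills $V$, so these coefficients span $K$. This is the only property of $V$ that we will use, and it survives extension of scalars. If the lemma holds over an extension of $k$, we can take the $t_j$ to be words in a basis of $V$, and their matrix is then full over $T$ as well. So we may assume that $k$ is infinite.

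Let $Z$ be the right $D$-span of $\rho(T)$ in $D\otimes K$. We must show that $Z=D\otimes K$. Put $U=Z\cap(T\otimes K)$. This is the closure of the right $T$-submodule generated by $\rho(T)$, so it is finitely generated by Lemma \ref{closure}. The automorphisms of $T$ that rescale $V$ extend to $D$ and preserve $Z$. As $k$ is infinite, $U$ is graded. Choose $m$ such that $U$ is generated in degrees at most $m$. Then for all $a\geq 0$,
\begin{equation}\label{stable}
U_{m+a}=\bigoplus_{w}U_m(w\otimes1),
\end{equation}
where $w$ runs over the words of length $a$.

Fix a nonzero $s\in V^{\otimes m}$. Given $t\in V^{\otimes a}$, write $\rho(t)=\sum_w w\otimes c_w$. Then $U_{m+a}$ contains
\[
\rho(st)=\sum_w\bigl(\rho(s)(1\otimes c_w)\bigr)(w\otimes1).
\]
Every element of $V^{\otimes (m+a)}\otimes K$ is uniquely of the form $\sum_wu_w(w\otimes1)$ with $u_w\in V^{\otimes m}\otimes K$. So \eqref{stable} shows that $\rho(s)(1\otimes c_w)\in U$ for each $w$. As $a$ and $t$ vary, the $c_w$ span $K$. Hence $Z$ contains $\rho(s)(D\otimes K)$. Finally, $\rho(s)$ is a unit of $D\otimes K$ by Theorem \ref{extend}.
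\end{proof}

Since the regular module is inner faithful, we arrive at our main result.

\begin{theorem}\label{main}
Let $H$ be a finite-dimensional Hopf algebra over any field, and $V$ a nonzero finite-dimensional inner faithful $H$-module. The action of $H$ on $TV$ extends to a Galois action on the free field on $V$. In particular, every finite-dimensional Hopf algebra acts faithfully on a division algebra.
\end{theorem}

\section{McKay quivers and fixed fields}\label{mckay}

We keep the notation $V,T,D,E$ of the previous section. We call $H$ \emph{split semisimple} if it is a product of matrix algebras over $k$. We will prove:

\begin{theorem}\label{free}
Suppose that
\begin{itemize}
\item[(a)] $H$ is split semisimple, or
\item[(b)] $V$ contains a copy of the regular module.
\end{itemize}
Then $E=D^H$ is a free field on $n(\dim V-1)+1$ generators.
\end{theorem}

Just as for groups \cite[\S 3]{BSW}, the smash product $T\#H$ is the tensor algebra over $H$ of the bimodule $V\otimes H$. A module over it is an $H$-module $L$ together with an arbitrary $H$-linear map $V\otimes L\to L$. In case (a), this is a representation of the McKay quiver. Its vertices are the simple modules $S_i$, and its arrows $i\to j$ form a basis of $\Hom_H(V\otimes S_i,S_j)$.

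We apply this to the module $D$. Call an $H$-submodule $W\subset D$ a \emph{transversal} if $1\in W$ and multiplication $W\otimes E\to D$ is bijective. Then $\dim W=n$ and $W^H=k$. Left multiplication by $V$ is described by an element
\[
\mu\in\Hom_H(V\otimes W,W)\otimes E .
\]
In case (a), $\mu$ assigns to each arrow $i\to j$ a matrix over $E$ of size $\dim S_j\times\dim S_i$. We will choose $W$ so that all but $n(\dim V-1)+1$ coordinates of $\mu$ are constant, and show that the remaining ones are free. This is an equivariant form of the Schreier technique for free algebras \cite{Le}.

\begin{lemma}\label{count}
If $W$ is a transversal, then $\dim\Hom_H(C,W)=\dim C$ for every finite-dimensional $H$-module $C$.
\end{lemma}
\begin{proof}
By Theorem \ref{main}, the map \eqref{can} gives a right $D$-linear bijection $W\otimes D\to D\otimes K$. It is $H$-linear, where $H$ acts on $W$, and acts on $K$ by $(ha)(g)=a(gh)$. Hence $\Hom_H(C,W)$ has the same dimension as $\Hom_H(C,K)\cong C^*$.
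\end{proof}

Fix a transversal $W$, and suppose that
\begin{equation}\label{mu}
\mu=\mu_0\otimes1+\sum_{i=1}^r\mu_i\otimes e_i ,
\end{equation}
where $\mu_i\in\Hom_H(V\otimes W,W)$, $e_i\in E$, and $\mu_1,\dots,\mu_r$ are linearly independent. Let $E'$ be the free field on $y_1,\dots,y_r$. The element $\mu'=\mu_0\otimes1+\sum\mu_i\otimes y_i$ makes $L=W\otimes E'$ into a $T\#H$-module. This structure commutes with right multiplication by $E'$. We write $\xi=1\otimes1\in L$.

\begin{lemma}\label{generic}
The action of $T\#H$ on $L$ extends to an $E'$-linear action of $D\#H$. If $w\xi=w\otimes1$ for all $w\in W$, then there is an isomorphism $E\to E'$ sending $e_i$ to $y_i$.
\end{lemma}
\begin{proof}
The action of $T$ is a homomorphism $\pi\colon T\to\End_k(W)\otimes k\langle y_1,\dots,y_r\rangle$. Substituting $e_i$ for $y_i$ turns it into the action of $T$ on $D=W\otimes E$. If $M$ is a full matrix over $T$, it is invertible over $D$, so this substitution makes $\pi(M)$ invertible over $E$. Hence $\pi(M)$ is full over $k\langle y_1,\dots,y_r\rangle$, and so invertible over $E'$. Therefore $\pi$ extends to $D\to\End_{E'}(L)$.

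Let $u\in\End_k(W)\otimes K$ be the invertible element that describes the action of $H$ on $W$. The rule $h(dl)=(h_1d)(h_2l)$ says that
\[
u\,(\pi(d)\otimes1)\,u^{-1}=(\pi\otimes1)\rho(d).
\]
Both sides are algebra maps in $d$, and they agree on $T$. So they agree on $D$, and $L$ is a $D\#H$-module.

The vector $\xi$ is invariant, so $j\colon D\to L$, $j(d)=d\xi$, is a map of $D\#H$-modules. It sends $E$ into $L^H=\xi E'$. The formula $e\xi=\xi\,\vartheta(e)$ thus defines a $k$-algebra map $\vartheta\colon E\to E'$.

Now assume that $w\xi=w\otimes1$ for all $w\in W$. Then $j(we)=w\otimes\vartheta(e)$. For $v\in V$ and $w\in W$, the equality $j(vw)=v\,j(w)$ becomes
\[
(1\otimes\vartheta)\mu(v\otimes w)=\mu'(v\otimes w).
\]
Since $\mu_1,\dots,\mu_r$ are independent, $\vartheta(e_i)=y_i$. The map $\vartheta$ is injective because $E$ is a division ring. Its image is a division subalgebra containing the $y_i$, and so it is all of $E'$.
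\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Put $d=\dim V$. In each case we construct a transversal and an expression \eqref{mu}, with $r=n(d-1)+1$, that satisfy the condition of Lemma \ref{generic}.

(a) Let $D_m=T_{\leq m}E$. By Lemma \ref{words}, $T$ contains a basis of $D$ over $E$, so $D_m=D$ for large $m$. We construct $H$-submodules $W_0=k$ and $W_m\subset VW_{m-1}\subset V^{\otimes m}$ such that
\[
(W_0\oplus\dots\oplus W_m)\otimes E\cong D_m .
\]
Suppose this has been done up to $m-1$. Then $D_m=D_{m-1}+VW_{m-1}E$, so the $(H,E)$-bimodule $D_m/D_{m-1}$ is a quotient of $VW_{m-1}\otimes E$. Write $VW_{m-1}$ as a direct sum of simple modules $P_\alpha$. Since $H$ is split, each $P_\alpha\otimes E$ is a simple bimodule. The sum of a suitable subfamily therefore maps isomorphically onto $D_m/D_{m-1}$. We let $W_m$ be the sum of the corresponding $P_\alpha$.

Now $W=\bigoplus W_m$ is a transversal. Identifying $V\otimes W$ with $VW\subset T$, we can write
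\[
V\otimes W=W_{>0}\oplus C,\qquad \dim C=nd-(n-1),
\]
as $H$-modules. On $W_{>0}$, the map $\mu$ is $w\mapsto w\otimes 1$. Let $\mu_0$ be the inclusion on $W_{>0}$ and zero on $C$. Let $\mu_1,\dots,\mu_r$ be a basis of $\Hom_H(C,W)$, extended by zero. Then \eqref{mu} holds for suitable $e_i$, and $r=\dim C$ by Lemma \ref{count}.

It remains to check that $w\xi=w\otimes1$ for $w\in W_m$, which we do by induction on $m$. The case $m=0$ is clear. For $m>0$, write $w=\sum v_iw_i$ with $v_i\in V$ and $w_i\in W_{m-1}$. Then
\[
w\xi=\sum v_i(w_i\otimes1)=\mu'\Bigl(\sum v_i\otimes w_i\Bigr)=w\otimes1 .
\]

(b) Let $U=Hu_0\subset V$ be free of rank one, and let $\phi\in H^*$ be a Frobenius form. Extend $hu_0\mapsto\phi(h)$ to a linear form on $V$, and then to an algebra map $T\to k$. This sends the matrix $(h_ih_ju_0)$ to the invertible matrix $(\phi(h_ih_j))$, so $(h_ih_ju_0)$ is full. By Lemma \ref{artin}, $U\otimes E\cong D$.

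Let $\Lambda$ be a nonzero left integral of $H$. Then $z=\Lambda u_0$ is a nonzero element of $U\cap E$, and $W=Uz^{-1}$ is a transversal. The submodule $U\otimes1$ of $V\otimes W$ is free, hence injective, so
\[
V\otimes W=(U\otimes1)\oplus C,\qquad\dim C=nd-n .
\]
We have $\mu(u\otimes1)=uz^{-1}\otimes z$ for $u\in U$. Put $\mu_0=0$. Let $\mu_1$ send $u\otimes1$ to $uz^{-1}$ and vanish on $C$. Let $\mu_2,\dots,\mu_r$ be a basis of $\Hom_H(C,W)$, extended by zero. Then \eqref{mu} holds with $e_1=z$, and $r=1+\dim C$.

In $L$ we have $u\xi=uz^{-1}\otimes y_1$ for $u\in U$. Taking $u=z$ gives $z\xi=\xi y_1$, and so $z^{-1}\xi=\xi y_1^{-1}$. Hence $(uz^{-1})\xi=u\xi y_1^{-1}=uz^{-1}\otimes1$, as required.
\end{proof}

Taking $V=H$, we obtain:

\begin{corollary}
Every Hopf algebra of dimension $n$ has a Galois action on the free field on $n$ generators, whose fixed field is free on $n^2-n+1$ generators.
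\end{corollary}

\section{Superpotential algebras}\label{potentials}

Tensor algebras on two or more generators are not twisted Calabi-Yau. We now show that one relation repairs this without destroying the division algebra.

A nondegenerate tensor $\omega\in V\otimes V$ is a twisted superpotential of degree two, in the sense of \cite{Du,BSW}. Indeed, there is a unique $\sigma\in GL(V)$ such that $\omega$ is invariant under $v\otimes v'\mapsto-\sigma(v')\otimes v$. Its derivation-quotient algebra is
\[
\cD(\omega,0)=TV/\langle\omega\rangle .
\]
For $\dim V\geq2$, this algebra is Koszul and twisted Calabi-Yau of dimension two, and the last term of its Koszul resolution is generated by $\omega$. See \cite{Zh,Du} and \cite[Lemma 1.2]{RRZ}. If $\omega$ is $H$-invariant, then $H$ acts on $\cD(\omega,0)$ with trivial homological determinant. For $\dim V=2$, the Hopf algebras that act inner faithfully in this way form a short list in characteristic zero \cite{CKWZ}. If $\dim V$ is unrestricted, they all occur.

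Since $H$ is Frobenius, the regular module $V_0=H$ is isomorphic to its dual. The coevaluation therefore gives a nondegenerate invariant tensor $\omega_0\in V_0\otimes V_0$. Let $x$ and $y$ be two new invariant vectors, and put
\[
V=V_0\oplus kx\oplus ky,\qquad \omega=\omega_0+x\otimes y-y\otimes x .
\]

\begin{theorem}\label{cy}
The Koszul twisted Calabi-Yau algebra $A=\cD(\omega,0)$ is a domain, on which $H$ acts with trivial homological determinant. There is a division algebra $Q\supset A$, generated by $A$, to which this action extends as a Galois action.
\end{theorem}
\begin{proof}
Let $V_1,V_2,\dots$ be copies of the module $V_0$, and write $v^{(j)}\in V_j$ for the copy of $v\in V_0$. Let $R$ be the tensor algebra of $ky\oplus\bigoplus_{j\geq0}V_j$. Define a derivation of $R$ by
\[
\delta(v^{(j)})=v^{(j+1)},\qquad\delta(y)=-\omega_0 .
\]
It commutes with $H$, because $y$ and $\omega_0$ are invariant. In the Ore extension $R[x;\delta]$ we have $xy-yx=-\omega_0$, so there is a map $A\to R[x;\delta]$. It is an isomorphism, with inverse given by $v^{(j)}\mapsto(\operatorname{ad}x)^j(v)$.

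Let $D_R$ be the universal field of fractions of the fir $R$. By Theorem \ref{extend}, $H$ acts on $D_R$. The algebra map
\[
R\to D_R[\eta]/(\eta^2),\qquad a\mapsto a+\delta(a)\eta
\]
inverts all full matrices, so it extends to $D_R$. This extends $\delta$ to a derivation of $D_R$. The extended map commutes with $\rho$ on $R$, and therefore on $D_R$. Hence $H$ acts on $D_R[x;\delta]$, with $x$ invariant.

The ring $D_R[x;\delta]$ is a principal left and right ideal domain, and so a fir. Applying Theorem \ref{extend} again, we extend the action to its division ring of fractions $Q$. This ring contains $A$ and is generated by it.

Finally, Lemma \ref{words} gives a full matrix $(h_it_j)$ over $TV_0$. It remains full over $R$, since $TV_0$ is a retract of $R$. So it is invertible over $Q$, and the action is Galois.
\end{proof}

\begin{remark}
The same conclusions hold in every dimension $m+2$ for $A[z_1,\dots,z_m]$, with the $z_i$ central and invariant. This algebra is defined by the derivatives of order $m$ of the signed shuffle product of $\omega$ with $z_1\wedge\dots\wedge z_m$. The division algebra is $Q(z_1,\dots,z_m)$. All these algebras have exponential growth.
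\end{remark}

\section{Examples}\label{examples}

\begin{example}
Let $H$ be the Kac--Paljutkin algebra over $\C$, which has dimension $8$. It has four characters $1,\chi_1,\chi_2,\chi_3$ and one simple module $V$ of dimension two, with
\[
V\otimes V\cong1\oplus\chi_1\oplus\chi_2\oplus\chi_3,\qquad V\otimes\chi_i\cong V .
\]
The McKay quiver is the double of $\widetilde D_4$. The construction in the proof of Theorem \ref{free}(a) gives
\[
W_0=1,\qquad W_1=V,\qquad W_2=\chi_1\oplus\chi_2\oplus\chi_3,\qquad W_3\cong V .
\]
Each of the eight arrows carries a $1\times2$ or $2\times1$ matrix, so $\mu$ has $16$ entries. Seven of them are constant. The other nine freely generate the fixed field of $H$ in the free field on two generators.
\end{example}

\begin{example}
Case (b) needs no semisimplicity. Sweedler's algebra of dimension four acts on the free field on $4$ generators, with fixed field free on $13$ generators. In characteristic $p$, the cyclic permutation of $p$ generators has a fixed field that is free on $p^2-p+1$ generators.
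\end{example}

Our last example shows that the finite dimension of $H$ is needed in Theorem \ref{extend}.

\begin{example}\label{infinite}
Let $k=\C$, and let $\omega\in V\otimes V$ be nondegenerate, with $\dim V\geq3$. Let $b\colon V\otimes V\to\C$ be the inverse bilinear form. Let $B$ be the universal Hopf algebra coacting on $V$ and preserving $\omega$ and $b$ \cite{DL}. Its finite dual $B^\circ$ acts on $TV$.

Choose $q\in\C$ with $q^2+q^{-2}=-b(\omega)$. The category of $B$-comodules has a braiding, given on $V\otimes V$ by
\[
c(v\otimes w)=q\,v\otimes w+q^{-1}b(v,w)\,\omega
\]
(see \cite{DL,Bi}). This makes a second copy $W$ of $V$ into a left $B$-module, with $c(v\otimes w)=v_1w\otimes v_0$.

Suppose that the action of $B^\circ$ extends to some division algebra $D\supset TV$. The matrix coefficients of $W$ span a finite-dimensional subcoalgebra of $B^\circ$, so we obtain an algebra map $D\to\End(W)\otimes D$. A nonzero $v\in V$ must then act invertibly on $W\otimes D$. However, it sends $w\otimes1$ to $q\,v\otimes w$ whenever $b(v,w)=0$. It thus maps a $D$-subspace of dimension $\dim V-1\geq2$ into the line $v\otimes D$, which is a contradiction.
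\end{example}

\end{document}
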